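\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\title{Hierarchical tilings of a zonotope and\\ dislocation loops in the three-dimensional Bragg glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a three-dimensional harmonic medium on a uniformly random periodic substrate, or equivalently the Villain XY model in an infinitely strong random field. Giamarchi, Le Doussal and Fisher predicted that large dislocation loops cannot lower the energy of the dislocation-free state of such a medium, even when their shape is adapted to the disorder, provided the core energy is large. We prove this at zero temperature. With probability tending to one, every long connected loop through a given point costs at least a constant times the sum of its coarse-grained lengths over all dyadic scales. For loops of diameter $D$ and area of order $D^2$ this gives the sharp order $D\log D$. The proof uses a family of tilings of a zonotope, each of which represents the same ground state by a uniform spanning tree. Tilings adapted to a loop produce its line tension, and a scale invariant large deviation bound controls the energy gained from the disorder.
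\end{abstract}

\section{Introduction}

The displacement of a charge density wave or a vortex lattice is only defined modulo a period, and impurities pin it to random values. The simplest model of strong pinning is the following. Let $\T=(\Z/L\Z)^3$ with $L$ a power of $2$, and let $u_x$, $x\in\T$, be independent and uniform on $[0,1)$. A configuration is an integer $1$-form $q$ on $\T$, with energy
\begin{equation}\label{model}
\mathcal H(q)=\tfrac12\|du+q\|^2+E_c\|dq\|^2 .
\end{equation}
This is the Villain XY model with spins locked to $e^{2\pi iu_x}$. The $2$-form $\gamma=dq$ is a divergence-free integer flow on the dual lattice. Its flow lines are the \emph{dislocations}, or vortex lines, and $E_c$ is their \emph{core energy}. Restricting to $q=dm$ with $m\in\Z^\T$ gives the dislocation-free model, whose ground state we denote by $h=u+m$.

\subsection{Review of previous results}

In three dimensions the dislocation-free state is expected to be only logarithmically rough \cite{Nat,GLD}. Giamarchi and Le Doussal \cite{GLD} called it the \emph{Bragg glass} and argued that it is stable against large dislocations. The question is marginal. A smooth loop of size $D$ has elastic energy of order $D\log D$. The disorder offers it an energy of order $D$ on each of $\log D$ scales, and the loop may crumple in order to collect this energy.

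Stability was supported by calculations for layered systems \cite{CLG,KNH} and by simulations \cite{GH}. Fisher \cite{Fisher} then gave a renormalisation group argument that, for large core energy, a large loop is very likely to have positive energy even after optimisation over its shape. In two dimensions the opposite conclusion is reached \cite{ZLF}.

To our knowledge Fisher's conclusion has not been proved for any three-dimensional medium with bulk periodic pinning. Aizenman and Wehr \cite{AW} exclude long-range order in the random field XY model for $d\le4$. Dembin, Elboim, Hadas and Peled \cite{DEHP} bound the roughness of dislocation-free surfaces in periodic disorder. The closest rigorous result is due to Ding, Huang and Maia \cite{DHM}, who treat an analogous marginal competition in the planar long-range random field Ising model. There the noise seen by a contour is an independent field given in advance. Here it is the stress of an interacting ground state, and its statistics have to be derived.

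\subsection{The energy of optimised loops}

By a \emph{loop} we mean a nonzero divergence-free integer flow $\gamma$ on the dual of $\Z^3$ with finite connected support. Let $\Gamma_\ell$ be the set of loops through a fixed dual vertex with $\|\gamma\|^2=\ell$. For a simple closed curve $\ell$ is the length. Choose a finitely supported integer form $q_\gamma$ with $dq_\gamma=\gamma$. For large $L$ the elastic energy of $\gamma$, after the medium has fully relaxed, is
\[
\mathcal E(\gamma)=\min_{m\in\Z^\T}\tfrac12\|du+q_\gamma+dm\|^2-\tfrac12\|dh\|^2 .
\]
It does not depend on the choice of $q_\gamma$. Let $\chi_r$ be the uniform probability on a cube of side $r$, and define the \emph{coarse-grained length} $\Lambda_r(\gamma)=\|\chi_r*\gamma\|_1$.

\begin{theorem}[energy of dislocation loops]\label{main}
There are absolute constants $c,C,E_0>0$ such that for all $\ell\ge1$
\[
\limsup_{L\to\infty}\ \Pp\Big(\exists\,\gamma\in\Gamma_\ell:\ \mathcal E(\gamma)+E_0\ell<c\sum_{k\ge0}\Lambda_{2^k}(\gamma)\Big)\le Ce^{-c(\log\ell)^2}.
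\]
\end{theorem}

The joint law of the $\mathcal E(\gamma)$ is tight as $L\to\infty$. We call any subsequential limit a thermodynamic limit.

\begin{corollary}[stability against large loops]\label{cor}
Let $E_c>E_0$. In every thermodynamic limit, almost surely all but finitely many loops through a given point satisfy
\begin{equation}\label{stable}
\mathcal E(\gamma)+E_c\|\gamma\|^2>c\sum_{k\ge0}\Lambda_{2^k}(\gamma)>0 .
\end{equation}
The probability that any loop through that point lowers the energy tends to zero as $E_c\to\infty$.
\end{corollary}

Convolution preserves the vector area of a loop. If $\gamma$ has diameter at most $D$ and vector area at least $\kappa D^2$, then $\Lambda_r\ge c\kappa D$ for $r\le D$, and the bound in (\ref{stable}) is at least $c\kappa D\log D$. This order cannot be improved. The gradient part of $q_\gamma$ can be absorbed into $u$ without changing the law of $u$ modulo $1$, so $\E\,\mathcal E(\gamma)$ is the Coulomb energy of $\gamma$, which is of order $D\log D$ for a square.

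\begin{remark}[scope]
As in the stability criterion of \cite{Fisher}, one connected loop is inserted into the dislocation-free ground state. Its shape and multiplicities are arbitrary. We do not treat the interaction of a large loop with a positive density of small ones, nor positive temperature or finite pinning strength.
\end{remark}

\subsection{Spanning trees and hierarchical currents}

The strain $dh$ is uniformly distributed on the Voronoi cell of the lattice of integer gradients. This cell is a zonotope \cite{BHN}, and it has many tilings by parallelepipeds indexed by spanning trees \cite{Shep,BBY}. Such a tiling was used in \cite{dJS} to compute the second moment of the Voronoi cell of the lattice of flows.

We use many tilings at once. Each one attaches to the ground state a \emph{current} $j$, which gives a linear lower bound for $\mathcal E$ and whose law is described exactly by a uniform spanning tree. The choice of tiling amounts to choosing orientations for the cycles of the lattice. Aligning them with a loop gives a fixed line tension per scale. We show that the disorder gain per scale is arbitrarily small in comparison, unless the loop pays with excess length. That the tension accumulated on small scales stiffens the line on large scales is Fisher's idea. The use of excess length goes back to Leighton and Shor \cite{LS}; see also \cite{DW}.

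\subsection{Outline of the article}

\begin{description}
\item[\em Section 2.] We fix notation and state the results we quote.
\item[\em Section 3.] We construct the currents and derive the linear lower bound.
\item[\em Section 4.] We prove estimates on the fundamental cycles of a uniform spanning tree.
\item[\em Section 5.] We deduce a large deviation bound for hierarchical currents which is uniform in the scale.
\item[\em Section 6.] We adapt the tiling to a loop and compute the resulting line tension.
\item[\em Section 7.] We bound the disorder gain for all loops simultaneously and prove Theorem \ref{main}.
\item[\em Section 8.] We comment on the role of the assumptions.
\end{description}

\section{Preliminaries}

\subsection{Forms and cubes}

A $1$-form is an antisymmetric function on oriented edges. We identify $2$-forms with $\R^3$-valued functions and with $1$-forms on the dual lattice. Norms and inner products are sums over unoriented cells, and $\|\cdot\|$ is the $\ell^2$ norm. We write $d^*$ for the adjoint of $d$, $\Delta=dd^*+d^*d$, and $\Pi$ for the orthogonal projection onto gradients. An oriented path $P$ is identified with its unit flow, and $a(P)=\ip aP$.

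For a cube $Q$ of lattice points, $MQ$ is the concentric cube dilated by $M$. An edge is \emph{inside} $Q$ if both endpoints are in $Q$, and it \emph{belongs to} $Q$ if its lower endpoint is. We write $\bar Q$ for the set of endpoints of the edges belonging to $Q$.

The side $L$ is always taken large compared with the other scales in a statement. Constants $c,C$ may change from line to line and never depend on $L$.

\subsection{Uniform spanning trees}

Let $T$ be a uniform spanning tree. For $e\notin T$ let $\omega_e$ be the cycle in $T\cup e$, oriented along $e$. The \emph{wired forest} $W_Q$ is the uniform spanning tree of the cube $Q$ with its boundary vertices identified, viewed as a subgraph of $Q$. Each of its components contains one boundary vertex.

We use Wilson's algorithm and the following facts \cite[Chapters 4 and 10]{LP}. For a set of edges $A$,
\begin{equation}\label{transfer}
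\Pp(A\subset T)=\det\big(\ip{1_e}{\Pi1_{e'}}\big)_{e,e'\in A},
\end{equation}
and such events are negatively correlated for disjoint sets. Given $T$ on the edges not inside $Q$, the restriction $T\cap Q$ is a uniform spanning tree of $Q$ with some boundary vertices identified. It stochastically dominates $W_Q$ and is dominated by the free uniform spanning tree of $Q$.

\begin{theorem}[Kozma]\label{kozma}
For each $A$ there are $\theta,C>0$ with the following property. Let $r>s\ge2$, and let $P$ be the loop erasure of a simple random walk on $\Z^3$ from $y$, stopped at distance greater than $r$ from $y$. Except on an event of probability $C(s/r)^A$, an independent walk started within distance $s/2$ of $y$ reaches distance $r$ from $y$ without hitting $P$ with probability at most $C(s/r)^\theta$.
\end{theorem}

This is \cite[Lemma 4.6]{Kozma} in the form given in \cite[Lemma 3.2]{SS}. There the second walk starts at $y$ and has to hit $P$ outside the ball of radius $s$. Harnack's inequality gives the version above.

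\subsection{Finite range decomposition}

Let $b$ be a large power of $2$. It is fixed in Lemma \ref{moment}, whose proof uses no constant depending on $b$. Elsewhere constants may depend on $b$.

By \cite[Proposition 3.3.1]{BBS} the Green function of $\Z^3$ is a sum $\sum_{i\ge1}G_i$ of even kernels, where $G_i$ is supported in $|x|<b^i/2$ and
\begin{equation}\label{frd}
|\nabla^\alpha G_i|\le C_\alpha b^{-i(1+|\alpha|)}
\end{equation}
for every multi-index $\alpha$. Put $\varphi_i=\delta_0-\Delta(G_1+\dots+G_i)=\Delta\sum_{k>i}G_k$. Then $\varphi_i$ is supported in $|x|\le b^i$ and $|\varphi_i|\le Cb^{-3i}$.

\section{Ground states and spanning trees}

\subsection{Signatures and currents}

\begin{definition}
A \emph{signature} is a finite list $w_1,w_2,\dots$ which spans the $1$-forms on $\T$. For an oriented cycle $\omega$ let $\varepsilon(\omega)$ be the sign of the first nonzero $w_i(\omega)$. The \emph{current} of the signature is the form $j$ which maximises $(\ip{w_1}j,\ip{w_2}j,\dots)$ lexicographically on the set
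\[
\{j:\ \|j\|_\infty\le\tfrac12,\ \Pi j=dh\}.
\]
\end{definition}

\begin{proposition}[law of the current]\label{tiling}
The current exists almost surely. It has the law of the form
\begin{equation}\label{law}
j_e=U_e\quad(e\in T),\qquad j_e=\tfrac12\varepsilon(\omega_e)\quad(e\notin T),
\end{equation}
where $T$ is a uniform spanning tree of $\T$ and the $U_e$ are independent of $T$ and of each other and uniform on $(-\frac12,\frac12)$.
\end{proposition}

\begin{proof}
The form $du$ is Haar distributed modulo the lattice $d\Z^\T$, so $dh$ is uniform on the Voronoi cell $\mathcal V$ of this lattice. If $\|j\|_\infty\le\frac12$, then $\ip{\Pi j}{dm}\le\frac12\|dm\|_1\le\frac12\|dm\|^2$ for integer $m$. Hence $\Pi j\in\mathcal V$.

For a fixed tree $T$ let $\mathcal P_T$ be the set of forms (\ref{law}). Suppose $j\in\mathcal P_T$, $\|j'\|_\infty\le\frac12$ and $\Pi j'=\Pi j$. Then $j'-j=\sum_{e\notin T}(j'_e-j_e)\omega_e$, and each nonzero term is lexicographically negative. So $j$ is the unique maximiser in its fibre, and the sets $\Pi\mathcal P_T$ are disjoint.

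Use $d^*$ to identify gradients with functions of sum zero, and give the lattice of integer functions of sum zero covolume one. The edges of a tree give a basis of this lattice, so each $\Pi\mathcal P_T$ has volume one. The volume of $\mathcal V$ is the index of $\Delta\Z^\T$, which is the number of spanning trees. Thus the $\Pi\mathcal P_T$ fill $\mathcal V$ up to a null set.
\end{proof}

By (\ref{law}) the mean of $j$ is a linear combination of cycles; see Lemma \ref{second} below. We write $\hat j=j-\E j$, so that $\Pi\hat j=dh$ and $\|\hat j\|_\infty\le1$.

\begin{lemma}[linear lower bound]\label{dual}
For every current $j$ and every loop $\gamma$ we have $\mathcal E(\gamma)\ge\ip{dh-j}{q_\gamma}$.
\end{lemma}

\begin{proof}
For an integer form $q$,
\[
\tfrac12\|dh+q\|^2-\tfrac12\|dh\|^2=\ip{dh-j}q+\sum_e\big(\tfrac12q_e^2+j_eq_e\big)\ge\ip{dh-j}q .
\]
The right side is unchanged when a gradient is added to $q$.
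\end{proof}

\subsection{Hierarchical signatures}

Fix $z\in\Z^3$. The \emph{blocks of level} $k$ are the cubes $z+b^kx+\{0,\dots,b^k-1\}^3$ with $x\in\Z^3$, for $b^k\le L/2$. The whole torus is the single block of the next level. An edge or a cycle has \emph{level} $k$ if the smallest block containing it has level $k$.

\begin{definition}
A signature is \emph{hierarchical} if it runs through the levels in decreasing order, and the forms listed for level $k$ span exactly the forms supported on edges of level $k$.
\end{definition}

The definition has two consequences.
\begin{itemize}
\item[(H1)] If $\omega$ is not inside the block $Q$ and $\omega-\omega'$ is supported inside $Q$, then $\varepsilon(\omega)=\varepsilon(\omega')$.
\item[(H2)] If two hierarchical signatures agree above level $k$, their currents differ by a divergence-free form supported inside the blocks of level $k$.
\end{itemize}

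We also fix a linear map $\Sigma$ from $1$-forms inside a cube to $2$-forms on that cube such that $d^*\Sigma(J)=J$ whenever $d^*J=0$. It can be chosen to commute with translations and to have matrix entries bounded by an absolute constant: fill the fundamental cycles of a comb tree with strips of plaquettes.

\section{The cycle measure}

\subsection{General graphs}

Let $\mathcal G$ be a finite connected multigraph. For a subgraph $H$ let $\nu(H)=\nu_{\mathcal G}(H)$ be the number of spanning trees of the contraction $\mathcal G/H$ divided by that of $\mathcal G$. This is the probability that $T$ contains a given maximal forest of $H$. In particular $\Pp(\omega_e=\omega)=\nu(\omega)$ for $e\in\omega$.

We regard $\nu$ as a measure on unoriented cycles. The symmetric operator $a\mapsto\sum_\omega\nu(\omega)a(\omega)\omega=\E\sum_{e\notin T}a_e\omega_e$ kills gradients and fixes divergence-free forms. This gives Kirchhoff's bound
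\begin{equation}\label{kirch}
\sum_\omega\nu(\omega)a(\omega)^2\le\|a\|^2 .
\end{equation}

\begin{lemma}[crossing cycles]\label{cross}
For any function $f$, the cycles which meet both $\{f\le0\}$ and $\{f\ge1\}$ have total mass at most $4\|df\|^2$.
\end{lemma}

\begin{proof}
Run simple random walk forever and erase cycles as they appear. Let $V$ be the sum of the degrees. Each orientation of $\omega$ is erased with asymptotic frequency $\nu(\omega)/V$; this is \cite[Theorem 1.3.3]{JQQ} combined with the matrix-tree theorem.

Count the passages of a path from $\{f\le0\}$ to $\{f\ge\frac12\}$ and those from $\{f\ge1\}$ to $\{f\le\frac12\}$. Erasing a cycle increases neither count. Erasing a cycle as in the statement lowers the first count if $f\ge\frac12$ at its base point, and the second otherwise. Each kind of passage has frequency $1/V$ times an effective conductance, which is at most $4\|df\|^2$ by Dirichlet's principle.
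\end{proof}

In three dimensions a cutoff function on scale $t$ has energy at most $Ct$. Hence
\begin{equation}\label{mass}
\nu\{\omega:\ \diam\omega\ge t,\ \omega\text{ meets a given cube of side }t\}\le Ct .
\end{equation}
This holds on the torus. It also holds in a cube with boundary identifications, at distance at least $ct$ from the boundary.

Put $\nu_2(\omega,\omega')=\nu(\omega\cup\omega')$ if $\omega,\omega'$ are distinct and share at most one vertex, and $\nu_2(\omega,\omega')=0$ otherwise. By negative correlation $\nu_2(\omega,\omega')\le\nu(\omega)\nu(\omega')$.

\begin{lemma}[second moment]\label{second}
Let $F$ be an odd function of oriented cycles and $Z=\sum_{e\notin T}F(\omega_e)a_e$. Let $\omega^+$ be the union of the cycles in the support of $F$ which meet $\omega$. Then $\E Z=\sum_\omega\nu(\omega)F(\omega)a(\omega)$ and
\begin{align}
\E Z^2&\le\sum_{\omega,\omega'}\nu_2(\omega,\omega')F(\omega)a(\omega)F(\omega')a(\omega')+3\sum_\omega\nu(\omega)F(\omega)^2\|a1_{\omega^+}\|^2\label{sec1}\\
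&\le4\|a\|^2\sum_\omega\nu(\omega)F(\omega)^2 .\label{sec2}
\end{align}
\end{lemma}

\begin{proof}
The formula for the mean is immediate. Expand $Z^2$ over pairs $e,e'\notin T$. The terms $e=e'$ contribute at most $\sum\nu(\omega)F(\omega)^2\|a1_\omega\|^2$.

For $e\ne e'$ the cycles $\omega=\omega_e$ and $\omega'=\omega_{e'}$ intersect in a path of $T$, and each possible quadruple $(e,\omega,e',\omega')$ has probability $\nu(\omega\cup\omega')$. If the common path has no edge, then $e,e'$ range over all of $\omega,\omega'$. This gives the first sum in (\ref{sec1}).

Otherwise $e$ ranges over the arc $P=\omega\setminus\omega'$ and $e'$ over $P'=\omega'\setminus\omega$. The pair $(\omega,\omega')$ then contributes $\pm\nu(\omega\cup\omega')F(\omega)a(P)F(\omega')a(P')$. By $2|xy|\le x^2+y^2$ and symmetry, the total is at most
\[
\sum\nu(\omega\cup\omega')F(\omega)^2a(P')^2 ,
\]
summed over such pairs in the support of $F$. Now $P'\subset\omega^+$ is a cycle of $\mathcal G/\omega$, and $\nu(\omega\cup\omega')=\nu(\omega)\nu_{\mathcal G/\omega}(P')$. The pair $(\omega,P')$ leaves two choices for $\omega'$. Applying (\ref{kirch}) in $\mathcal G/\omega$ proves (\ref{sec1}). The same argument with $P'=\omega'$ bounds the first sum and proves (\ref{sec2}).
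\end{proof}

\subsection{Decoupling and connectivity in three dimensions}

\begin{lemma}[decoupling]\label{decouple}
Let $\omega$ be a cycle inside a cube $Q$ and let $M\ge8$. The masses of $\omega$ in the wired and the free cube $MQ$ satisfy $\nu^{\rm w}(\omega)\ge(1-CM^{-3})\nu^{\rm f}(\omega)$.
\end{lemma}

\begin{proof}
Let $s$ be the side of $Q$. The difference $\Pi^{\rm f}-\Pi^{\rm w}$ projects onto the gradients of functions which are harmonic in the interior of $MQ$. Let $(d\psi)$ be an orthonormal basis of this space. Let $A$ be $\omega$ with one edge removed, and let $\Pi_A$ project onto the span of the $\Pi^{\rm f}1_e$, $e\in A$. By (\ref{transfer}),
\[
\nu^{\rm w}(\omega)/\nu^{\rm f}(\omega)=\det\big(1-\Pi_A(\Pi^{\rm f}-\Pi^{\rm w})\Pi_A\big)\ge1-\sum_\psi\|\Pi_Ad\psi\|^2 .
\]
The form $\Pi_Ad\psi$ depends only on the values of $d\psi$ on $A$. Subtracting from $\psi$ its mean over $2Q$ and cutting off, we get $\|\Pi_Ad\psi\|^2\le C\|d\psi\,1_{2Q}\|^2$ from Poincar\'e's inequality.

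For $e$ inside $2Q$, the sum $\sum_\psi(d\psi)_e^2$ is the largest value of $(df)_e^2$ over harmonic $f$ of unit energy. By the mean value inequality it is at most $C(Ms)^{-3}$. Now sum over $e$.
\end{proof}

The next proof follows the usual net argument for Wilson's algorithm; compare \cite{Schramm,ACHS}.

\begin{lemma}[connectivity]\label{connect}
Let $Q$ have side $s$, let $M\ge5$, and let $\mathcal N$ be the number of components of $W_{MQ}$ which meet $\bar Q$.
\begin{enumerate}
\item[(i)] Every moment of $\mathcal N$ is bounded uniformly in $s$ and $M$.
\item[(ii)] $\Pp(\mathcal N>1)\le CM^{-c}$.
\item[(iii)] For large $M$ there is a constant $C_M$ with the following property. If $d^*a=0$ and $|a|\le1$ on $MQ$, then with probability at least $\frac12$ we have $\mathcal N=1$ and $|a(P)|\le C_Ms$ for all paths $P$ of $W_{MQ}$ between points of $\bar Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
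Let $Q_m$ be the $2^{-m/8}s$-neighbourhood of $\bar Q$. Let $D_m$ be a $2^{-m}s$-net in $Q_m$ with at most $C8^m$ points. We start at a large $m_0$ and stop as soon as $2^{-m}s<1$, when $D_m\supset\bar Q$. Let $W_m$ be the union of the paths from $D_{m_0},\dots,D_m$ to the boundary.

Fix $A$, and apply Theorem \ref{kozma} with a sufficiently large exponent at each point of $D_m$. Except on an event of probability $C2^{-Am}$, a walk from any point of $Q_m$ then hits $W_m$ before moving a distance $3\cdot2^{-m/2}s$ with probability at least $\frac12$. In that case a walk from a point of $D_{m+1}$ moves a distance $2^{-m/4}s$ without hitting $W_m$ with probability at most $\exp(-c2^{m/4})$.

By Wilson's algorithm and a union bound, all of $\bar Q$ is joined to $W_{m_0}$ with probability at least $1-C2^{-Am_0}$. Then $\mathcal N\le C8^{m_0}$, which proves (i).

For (ii) apply Theorem \ref{kozma} to the first path, with radii $Cs$ and $cMs$. All of $D_{m_0}$ is joined to this path except with probability $CM^{-1}+C8^{m_0}M^{-\theta}$. Take $8^{m_0}$ of order $M^{\theta/2}$.

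For (iii) note that the integral of $a$ along a random walk is a martingale with bounded steps. So it exceeds $tr$ in absolute value before the walk has moved a distance $r$ with probability at most $Ce^{-ct}$. A stopped walk consists of its loop erasure with a loop attached at each vertex. Reversing all these loops preserves the law, the range and the loop erasure, and changes the sign of their integrals. The same bound therefore holds, with a factor $2$, for the maximum over initial segments of the loop erasure, on the event that the walk moved less than $r$.

Use this with $r=2^{-m/4}s$ and $t=2^{m/8}$ for the path from each point of $D_{m+1}$ to $W_m$. Use it with $r=CMs$ and $t$ large for the paths from $D_{m_0}$. A path from $\bar Q$ to the boundary is made of at most one segment for each $m$, so its integral is at most $C_Ms$. All exceptional probabilities are small once $m_0$ and $M$ are large.
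\end{proof}

\section{Large deviations of hierarchical currents}

Fix a hierarchical signature and represent its current by (\ref{law}), with $U_e$ defined for all edges. Fix $a$ with $\|a\|_\infty\le1$. For a block $Q$ of side $s$ put
\[
Z_Q=s^{-2}\sum_{e\text{ belongs to }Q}\hat j_ea_e .
\]
All bounds in this section are uniform in the signature and in $a$.

\subsection{A local majorant}

\begin{lemma}\label{majorant}
There is a function $\zeta_Q\ge|Z_Q|$ of the restriction of $(T,U)$ to the edges inside $5Q$ such that the conditional expectation of $\zeta_Q^{7/4}$, given $(T,U)$ on all other edges, is at most $C$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large and that $a$ vanishes on the edges not belonging to $Q$, so $\|a\|^2\le3s^3$. Let $\nu'$ be the cycle measure under the conditioning. We split $\ip ja$ into three parts. The edges of $T$ contribute a local variable of mean zero and conditional second moment at most $s^3$.

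\emph{Cycles inside $3Q$.} For dyadic $t$ let $Y_t$ be the contribution of the edges whose fundamental cycle lies inside $3Q$ and has diameter in $[t,2t)$. It is a local variable. By (\ref{sec1}), with sums over this class of cycles, its conditional variance is at most
\[
\sum_\omega a(\omega)^2\sum_{\omega'}\big(\nu'(\omega)\nu'(\omega')-\nu'_2(\omega,\omega')\big)+3\sum_\omega\nu'(\omega)\|a1_{\omega^+}\|^2 .
\]
By (\ref{mass}) the last term is at most $Ct\|a\|^2$.

Suppose $\omega'$ is at distance $r\ge Ct$ from $\omega$. Then $\nu'(\omega')$ and $\nu'_2(\omega,\omega')/\nu'(\omega)$ both lie between the wired and free masses of $\omega'$ in a cube of side $cr$. By Lemma \ref{decouple} they differ by at most $C(t/r)^3\nu'(\omega')$. With (\ref{mass}) the inner sum is at most $Ct\log(Cs/t)\nu'(\omega)$. By (\ref{kirch}) the variance is at most $Cs^3t\log(Cs/t)$.

In the same way $|\nu'(\omega)-\nu(\omega)|\le C(t/s)^3(\nu'+\nu)(\omega)$. The class has mass at most $Cs^3t^{-2}$. By Cauchy--Schwarz and (\ref{kirch}), the conditional mean of $Y_t$ differs from $\E Y_t$ by at most $Ct^2$. Summing over $t$, we find that $\sum_t(Y_t-\E Y_t)$ has conditional $L^2$ norm at most $Cs^2$.

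\emph{Cycles which leave $3Q$.} Take a Whitney decomposition of $Q$ into disjoint cubes $Q'$ with $5Q'\subset Q$. There are $O((s/t)^2)$ of them for each dyadic side $t$, and $O(s^2)$ edges are left over. For two components of $T\cap5Q'$, call the sum of $a_e$ over the edges belonging to $Q'$ and leading from the first to the second their \emph{flux}. Let $\phi(Q')$ be the sum of the absolute fluxes over all pairs.

If $e,e'$ lead from one component to the same other component, then $\omega_e-\omega_{e'}$ is supported inside $Q$. So either both cycles stay inside $3Q$, or both leave it and have the same sign by (H1). The part under consideration is therefore bounded in absolute value by the local variable
\begin{equation}\label{whitney}
Cs^2+\sum_{Q'}\phi(Q')\,1\{\bar Q'\text{ is not connected in }T\cap3Q\}.
\end{equation}

Replacing $T\cap5Q'$ by the smaller forest $W_{5Q'}$ increases $\phi(Q')$. The components are then indexed by boundary vertices $x$; let $\phi_{xy}$ be the fluxes. In the wired cube, let $F$ be a random antisymmetric sign $\epsilon_{xy}$ on the paths from $x$ to $y\ne x$ which meet $\bar Q'$, and zero on other cycles. Averaging (\ref{sec2}) over the signs and using Lemma \ref{cross} gives $\E\sum\phi_{xy}^2\le Ct^4$. Moreover $\phi(Q')\le\mathcal N(\sum\phi_{xy}^2)^{1/2}$.

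By Lemma \ref{connect}(ii) the event in (\ref{whitney}) has conditional probability at most $C(t/s)^c$. Lemma \ref{connect}(i) and H\"older's inequality with $\frac47=\frac12+\frac1{28}+\frac1{28}$ bound the conditional $L^{7/4}$ norm of each term by $Ct^2(t/s)^{c}$. So (\ref{whitney}) has norm at most $Cs^2$. This also bounds the unconditional mean of the third part.
\end{proof}

\subsection{Exponential moments}

\begin{proposition}[large deviations]\label{LD}
For each $\eta>0$ there is $\lambda>0$ with the following property. If $s\ge1$, $\|a\|_\infty\le1$ and $a$ is supported in a union of $N$ cubes of side $s$, then
\[
\E\exp\big(\lambda s^{-2}\ip{\hat j}a\big)\le e^{\eta\lambda N}.
\]
\end{proposition}

\begin{proof}
By covering we may assume that the cubes are blocks. We first show that for any $N$ blocks of the same level
\begin{equation}\label{expmom}
\E\exp\Big(c\sum|Z_Q|\Big)\le e^{CN}.
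\end{equation}
Call a sub-block $Q'$ of side $b^{-m}s$ \emph{large} if $\zeta_{Q'}>b^{3m/2}$, and let $N_m$ be the number of these. Subdivide large blocks until we reach blocks which are not large or are single sites. A final block of side $b^{-m}s$ contributes at most $Cb^{-2m}b^{3m/2}$ to $\sum|Z_Q|$, and for $m\ge1$ its parent is large. Hence
\[
\sum|Z_Q|\le CN+C\sum_{m\ge0}b^{-m/2}N_m .
\]

Split the $Nb^{3m}$ sub-blocks into $125$ classes, in each of which the cubes $5Q'$ are disjoint. By Lemma \ref{majorant} a sub-block is large with probability at most $Cb^{-21m/8}$, given the others in its class. So the number $N'$ of large blocks in a class satisfies $\E e^{N'}\le\exp(CNb^{3m/8})$. H\"older's inequality with weights $cb^{-m/2}$ gives (\ref{expmom}), because $\sum b^{-m/8}<\infty$.

Now fix a large $M$ and consider $N$ blocks for which the cubes $MQ$ are disjoint. Couple $T$ with independent forests $W_{MQ}\subset T$. Let $I_Q$ be the indicator that $\bar Q$ lies in one component of $W_{MQ}$. By Lemma \ref{connect}(ii), $p=\Pp(I_Q=0)\le CM^{-c}$.

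When $I_Q=1$, the forest determines which edges belonging to $Q$ are in $T$, as well as the fundamental cycles of the others. So the variables $I_QZ_Q$ are independent. They have exponential tails by (\ref{expmom}), and $|\E I_QZ_Q|\le C\sqrt p$ since $\E Z_Q=0$. For small $\mu>0$ this gives
\[
\E\exp\Big(\mu\sum I_QZ_Q\Big)\le\exp\big(CN(\mu\sqrt p+\mu^2)\big).
\]

For the remaining terms use $\exp(\mu(1-I_Q)|Z_Q|)\le1+C\mu(1-I_Q)e^{c|Z_Q|/2}$. Expand the product over $Q$ and apply Cauchy--Schwarz and (\ref{expmom}) to each term. This gives
\[
\E\exp\Big(\mu\sum(1-I_Q)|Z_Q|\Big)\le(1+C\mu\sqrt p)^N .
\]

A general family of blocks splits into $M^3$ families of this kind. By H\"older's inequality with $\mu=2M^3\lambda$, the logarithm of the required expectation is at most $CN\lambda(\sqrt p+\mu)$. Choose $M$ large and then $\lambda$ small.
\end{proof}

\section{The line tension}

\subsection{Areas of cycles}

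Let $\mathsf a=x_1dx_2$. For a cycle $\omega$ inside a cube, $\mathsf a(\omega)$ is the third component of its vector area. In a cube of side $t$ the form $\mathsf a$ differs by a gradient from a form bounded by $t$. So (\ref{kirch}) gives
\begin{equation}\label{area}
\sum_{\omega\text{ inside a given cube of side }t}\nu(\omega)\mathsf a(\omega)^2\le t^5 .
\end{equation}

\begin{lemma}\label{arealow}
There are constants $M,c_0>0$ such that for every cube $Q$ of sufficiently large side $r$
\[
\sum_{\omega\text{ inside }MQ,\ \diam\omega\ge c_0r}\nu(\omega)|\mathsf a(\omega)|\ge c_0r^3 .
\]
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be a $1$-Lipschitz function supported in $\frac12Q$ with $\sum\psi\ge cr^4$, and put $\beta=d^*(\psi\mathbf e_3)$. Then $\|\beta\|^2\le Cr^3$. Since $\beta$ is divergence-free, $\beta=\sum_{e\notin T}\beta_e\omega_e$.

Apply Lemma \ref{connect}(iii) to $\mathsf a/(Mr)$, with the origin in $Q$. With probability at least $\frac12$, all cycles in this sum lie inside $MQ$ and satisfy $|\mathsf a(\omega)|\le Ar^2$, for a constant $A$. Let $F=\mathsf a$ on cycles with these two properties and $F=0$ otherwise. On this event $\sum_{e\notin T}F(\omega_e)\beta_e=\ip{\mathsf a}\beta=\sum\psi$. Thus (\ref{sec2}) gives $\sum\nu F^2\ge cr^5$.

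By (\ref{area}) the cycles of diameter below $c_0r$ contribute at most $CM^3c_0^2r^5$, which is less than half of this for small $c_0$. For the other cycles use $F^2\le Ar^2|\mathsf a|$.
\end{proof}

\subsection{Labelled signatures}

Let $Q$ be a block of level $k\ge1$, with coordinates measured from its corner, and put $s=b^{k-1}$. Give $Q$ a \emph{label} $\sigma\in\{0,\pm\mathbf e_1,\pm\mathbf e_2,\pm\mathbf e_3\}$. For $\sigma=\pm\mathbf e_3$ define
\[
w_Q=\pm x_1\,d\big(s\lfloor x_2/s\rfloor\big)
\]
on the edges inside $Q$. For the other axes permute the coordinates cyclically, and for $\sigma=0$ put $w_Q=0$. The form $w_Q$ is supported on edges of level $k$.

A choice of $z$, of labels and of a sign $\epsilon=\pm1$ defines a hierarchical signature. For each level we list first the forms $w_Q$, and then the forms $\epsilon1_e$ for the edges of that level in a fixed order. The whole torus has label $0$. By Lemma \ref{second}, the average of $\E j$ over $\epsilon$ is $\sum_QJ_Q$, where
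\[
J_Q=\tfrac12\sum_{\omega\text{ inside }Q,\text{ of level }k}\nu(\omega)\,\sgn w_Q(\omega)\ \omega .
\]
Note that $d^*J_Q=0$ and $\|J_Q\|_\infty\le\frac12$.

\begin{lemma}[moment of a block]\label{moment}
If $b$ is large enough, there are numbers $\alpha_k\ge1$ such that $\sum_x\Sigma(J_Q)(x)=\alpha_kb^{3k}\sigma$ for every block $Q$ of level $k$ with label $\sigma$.
\end{lemma}

\begin{proof}
By symmetry we may take $\sigma=\mathbf e_3$. The left side is the vector area of $J_Q$. The half turn of $Q$ about its vertical axis changes $w_Q$ by a gradient, so the first two components vanish. The third is $\frac12\sum\nu(\omega)\sgn w_Q(\omega)\,\mathsf a(\omega)$. Put $V=b^{3k}$.

Cycles of level $k$ with diameter in $[t,2t)$, $t<s$, cross a face of a sub-block. They lie in $CV/(st^2)$ cubes of side $Ct$. By (\ref{mass}), (\ref{area}) and Cauchy--Schwarz, each cube contributes at most $Ct^3$ to $\sum\nu|\mathsf a|$. The total over dyadic $t<s$ is at most $CV$.

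For the remaining cycles use $\sgn w_Q\cdot\mathsf a\ge|\mathsf a|-2|\mathsf a-w_Q|$. Up to a gradient, $\mathsf a-w_Q=-(x_2-s\lfloor x_2/s\rfloor)\,dx_1$, which is bounded by $s$. So the cycles of diameter in $[t,2t)$ contribute at most $(CVt^{-2})^{1/2}(Vs^2)^{1/2}$ to $\sum\nu|\mathsf a-w_Q|$. The total over $t\ge s$ is again at most $CV$.

Finally apply Lemma \ref{arealow} to $cV/r^3$ disjoint cubes, for each $r$ in a sufficiently sparse geometric sequence between $Cs$ and $cbs$. This shows that the cycles of diameter at least $s$ contribute at least $cV\log b$ to $\sum\nu|\mathsf a|$. None of these constants depends on $b$.
\end{proof}

\subsection{Signatures adapted to a loop}

We group the levels into long intervals. Put
\[
K_n=1000^n,\qquad R_n=b^{K_{n+1}} .
\]
Given a large $\ell$, let $n^*$ be the largest $n$ with $R_n\le\ell^2$.

\begin{definition}
A signature is \emph{adapted} to $\gamma\in\Gamma_\ell$ if it arises as follows. Choose $z\in[0,b^{K_{n^*}})^3$ and $\epsilon$. For each $1\le n\le n^*$ choose a translate of the grid of \emph{cells} of side $R_n$, and label the cells so that those which miss $\gamma$ have label $0$. A block with level in $(K_{n-1},K_n]$ receives the label of the $R_n$-cell containing its corner. All other blocks have label $0$.
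\end{definition}

\begin{proposition}[line tension]\label{tension}
Every $\gamma\in\Gamma_\ell$ has an adapted signature with
\[
-\ip{\E j}{q_\gamma}\ge\tfrac14\sum_{n\ge1}K_n\Lambda_{R_n}(\gamma)-C\ell .
\]
\end{proposition}

\begin{proof}
Choose $z$, $\epsilon$ and the translates independently and uniformly. For a cell $D$ put $\gamma(D)=\sum_{x\in D}\gamma(x)$, and choose its label so that $-\sigma\cdot\gamma(D)=|\gamma(D)|_\infty\ge\frac13|\gamma(D)|_1$. It suffices to prove the bound on average over these choices.

We have $\ip{J_Q}{q_\gamma}=\ip{\Sigma(J_Q)}\gamma$. Sum $\Sigma(J_Q)$ over the blocks of one level $k\in(K_{n-1},K_n]$ and average over $z$. The result is bounded by $Cb^{3k}$. By Lemma \ref{moment} it equals $\alpha_k\sigma$ at points of a cell with label $\sigma$ which are farther than $b^k$ from the boundary of the cell.

On average over the translate, $\gamma$ has mass at most $C\ell b^k/R_n$ near the cell boundaries, and $\sum_D|\gamma(D)|_1$ has mean $\Lambda_{R_n}$. So level $k$ contributes at least $\frac13\Lambda_{R_n}-C\ell b^{4k}/R_n$. Summing gives the claim with the sum restricted to $n\le n^*$.

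Since $\gamma$ has total sum zero and diameter at most $\ell$, we have $\Lambda_R\le C\ell^2/R$. The terms with $n>n^*$ therefore add up to at most $C\ell$.
\end{proof}

\section{Optimisation over loops}

\subsection{Decomposition into scales}

Fix an adapted signature. Let $j^{(n)}$ be the current obtained after setting the labels of all levels up to $K_{n-1}$ to zero, so that $j^{(1)}=j$. The form $g^{(n)}=\hat j^{(n)}-dh$ is divergence-free. By (H2) we have $g^{(n)}-g^{(n+1)}=d^*\Sigma_n$, where $\Sigma_n$ is obtained by applying $\Sigma$ to $\hat j^{(n)}-\hat j^{(n+1)}$ in each block of level $K_n$.

Put $i_0=0$ and $i_n=10K_n$ for $n\ge1$. For $i_{n-1}<i\le i_n$ define the $2$-form
\[
\xi_i=G_i*d\hat j^{(n)} .
\]
Then $\ip{g^{(n)}}{(\varphi_{i-1}-\varphi_i)*q_\gamma}=\ip{\xi_i}\gamma$. Telescoping gives, for every $\bar n>n^*$,
\begin{equation}\label{telescope}
\ip{g^{(1)}}{q_\gamma}=\sum_{n=1}^{\bar n}\Big(\sum_{i_{n-1}<i\le i_n}\ip{\xi_i}\gamma+\ip{\varphi_{i_n}*\Sigma_n}\gamma\Big)+\ip{\varphi_{i_{\bar n}}*g^{(\bar n+1)}}{q_\gamma}.
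\end{equation}
The $n$th term involves only labels of cells of side at least $R_n=b^{100i_n}$, so there are few labellings to consider. We also have the deterministic bounds
\begin{equation}\label{trivial}
|\xi_i|\le Cb^i,\qquad|\varphi_{i_n}*\Sigma_n|\le Cb^{i_n}.
\end{equation}

\subsection{Bad regions}

Fix $i\in(i_{n-1},i_n]$ and write $s=b^i$ and $\xi=\xi_i$. Regard $\xi$ as a $1$-form on the dual lattice, and extend each component to $\R^3$ by multilinear interpolation. Let $\xi(P)$ be its integral along a curve $P$. For the cubes $Q$ of a fixed grid of side $s$ put
\[
\Xi_Q=\sup_{3Q}\big(|\xi|+s|\nabla\xi|\big).
\]

\begin{lemma}\label{sup}
There is a constant $C_1$ such that for any $N$ cubes and any $1\le t\le s$
\[
\Pp\Big(\sum\Xi_Q>C_1tN\Big)\le e^{-t^3N}.
\]
\end{lemma}

\begin{proof}
By the discrete Sobolev inequality, $\Xi_Q$ is at most $C$ times the average of $s^{|\alpha|}|\nabla^\alpha\xi_\mu(x)|$ over $x\in5Q$, $|\alpha|\le4$ and the components $\mu$. Fix $\alpha$, $\mu$ and the position of $x$ relative to $Q$. By (\ref{frd}) the sum over $Q$ is a maximum of $2^N$ variables $Cs^{-2}\ip{\hat j}a$, where $\|a\|_\infty\le1$ and $a$ is supported in $Ct^3N$ cubes of side $s/t$.

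Proposition \ref{LD} on scale $s/t$ and Jensen's inequality give $\E\exp(ct^2\sum\Xi_Q)\le\exp(Ct^3N)$. Now use Markov's inequality.
\end{proof}

Let $\eta>0$ be small, let $m\ge1/\eta$ be large depending on $\eta$, and let $n\ge n_0(\eta)$. The constants $c,C$ below do not depend on $\eta$ or $m$.

Call a polygonal path with $N$ sides \emph{directed} if it has the following properties: $i^2\le N\le2i^3$; its vertices lie in $(s/m^2)\Z^3$; its length is at most $3Nms$; and each side advances by at least $ms/2$ in some common direction. Such a path meets at most $CNm$ cubes of the grid and has length at most $Cs$ in each.

Tile space by \emph{regions}, which are cubes of side $S=i^4s$. Call a region \emph{bad} if it contains one of the following.
\begin{enumerate}
\item[(a)] A point of a cube $Q$ with $\Xi_Q>C_1i^{2/3}$.
\item[(b)] The first vertex of a directed path $P$ with $|\xi(P)|>\eta Nms$.
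\item[(c)] The first vertex of a directed path $P$ with $\sum_{Q\cap P\ne\emptyset}\Xi_Q>C_2Nm$, where $C_2$ is a large constant.
\item[(d)] If $i=i_n$, a point at which a component of $\varphi_i*\Sigma_n$ exceeds $b^{-K_n}$ in absolute value.
\end{enumerate}

\begin{lemma}[bad regions are rare]\label{bad}
For a fixed signature, $p$ given regions are all bad with probability at most $e^{-ci^2p}$.
\end{lemma}

\begin{proof}
Passing to a fixed fraction of the regions costs a factor $C^p$. So we may assume that they are at mutual distance at least $4S$ and bad for the same reason. We sum over the choice of a witness in each region.

(a) There are $(Ci^{12})^p$ choices. Each has probability at most $e^{-i^2p}$ by Lemma \ref{sup}.

(b), (c) A region contains $(Ci^4m^2)^3$ possible first vertices. By the bound on the length, there are at most $(Cm)^{9N}$ directed paths with $N$ sides from each. Fix one path and one sign per region, and let $\bar N$ be the total number of sides. The signed sum of the $\xi(P)$ equals $Cs^{-1}\ip{\hat j}a$, where $\|a\|_\infty\le1$ and $a$ is supported in $C\bar Nm$ cubes. By Proposition \ref{LD}, (b) holds for all these paths with probability at most $e^{-\kappa\bar Nm}$, where $\kappa=\kappa(\eta)>0$. The same bound holds for (c) by Lemma \ref{sup} with $t=1$. For large $m$ this outweighs the number of paths, and each path has $N\ge i^2$.

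(d) A component of $\varphi_i*\Sigma_n$ at a point equals $\ip{\hat j^{(n)}-\hat j^{(n+1)}}a$, where $a$ is supported within distance $Cs$ and $|a|\le Cb^{3K_n}s^{-3}=Cb^{-7K_n}s^{-2}$. There are $e^{Cip}$ choices of points, components and signs. By Proposition \ref{LD} each has probability at most $2\exp(-cb^{6K_n}p)$.
\end{proof}

\subsection{The gain along a closed path}

For a closed path $P$ on the dual lattice let $|P|$ be its length, and let $|P|_i$ be its length within distance $2S$ of the bad regions of scale $i$.

\begin{lemma}[excess length]\label{excess}
For $n\ge n_0(\eta)$ and every closed path $P$,
\[
\sum_{i_{n-1}<i\le i_n}|\ip{\xi_i}P|\le C\eta K_n|P|+C\sum_{i_{n-1}<i\le i_n}b^i|P|_i .
\]
\end{lemma}

\begin{proof}
Divide $P$ into $2^k$ arcs of equal length by repeated halving, and let $\lambda_k$ be the length of the inscribed polygon. Then $\lambda_k$ increases with $k$ and is at most $|P|$. Let $k_i$ be the largest $k\ge0$ with $2^{-k}|P|\ge i^3s$, or $0$ if there is none. Let $k_i'$ be the least $k\ge0$ with $2^{-k}|P|\le s/i$.

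Consider an arc of generation $k_i$. Its length is less than $2i^3s$. If it comes within distance $S$ of a bad region, it is counted in $|P|_i$ and we use (\ref{trivial}).

Otherwise $|\xi|+s|\nabla\xi|\le Ci^{2/3}$ near the arc. Replace the lattice sum by the line integral, and the arc by its inscribed polygon $P'$ of generation $k'_i$. This costs $Ci^{-1/3}$ per unit length. Let $D$ be the distance between the ends of $P'$, and let $D+X$ be its length.

If $X\ge D$, then $|\xi(P')|\le Ci^{2/3}X$. If $D\le mi^2s$, then $D$ is at most $m/i$ times the length of the arc, and we use $|\xi(P')|\le Ci^{2/3}(D+X)$.

In the remaining case put $N=\lfloor D/(ms)\rfloor$. Cut $P'$ where its coordinate along the chord first reaches $lD/N$, for $0<l<N$. The pieces $P'_l$ have lengths $D/N+X_l$, where $X_l\ge0$ and $\sum X_l=X$. Rounding their ends to $(s/m^2)\Z^3$ gives a directed path $P^*$ with sides $P_l^*$. By (b) we have $|\xi(P^*)|\le\eta D$.

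If $X_l>s/m^5$, both $P'_l$ and $P^*_l$ have length at most $Cm^6X_l$, so their integrals are at most $Cm^6i^{2/3}X_l$. If $X_l\le s/m^5$, their constant speed parametrisations differ by at most $Cs/m^2$. The straight homotopy between them gives
\[
|\xi(P_l')-\xi(P_l^*)|\le\frac{Cs}{m^2}\big(\sup|\xi|+ms\sup|\nabla\xi|\big)\le\frac{Cs}m\sum_{Q\cap P_l^*\ne\emptyset}\Xi_Q ,
\]
where the suprema are over the homotopy. A cube meets at most two sides of $P^*$. By (c) these errors add up to at most $CNs\le C\eta D$.

Summing over the arcs, we obtain
\[
|\ip{\xi_i}P|\le C(\eta+mi^{-1/3})|P|+Cm^6i^{2/3}(\lambda_{k_i'}-\lambda_{k_i})+Cs|P|_i .
\]
Each $k$ lies in $[k_i,k'_i)$ for at most $C\log K_n$ values of $i\le i_n$. So the middle terms add up to at most $Cm^6K_n^{2/3}\log K_n\,|P|$, which is less than $\eta K_n|P|$ for large $n$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
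We may assume that $\ell$ is large. Give each $\gamma\in\Gamma_\ell$ the signature of Proposition \ref{tension}.

\emph{The number of bad regions.} Let $n\ge n_0$ and $i_{n-1}<i\le i_n$, and put $p=\lceil\ell b^{-20i}\rceil$. We bound the probability that some $\gamma$ has $p$ bad regions within distance $3S$.

A connected set of length at most $\ell$ through a fixed point meets a connected family of at most $C(1+\ell/R)$ cells of side $R$. There are $e^{C(1+\ell/R)}$ such families, with their labels. There are at most $\ell^C$ choices of $z$, $\epsilon$ and the translates. Since $\ell/R_n\le p$, the signatures of $j^{(n)}$ and $j^{(n+1)}$ range over at most $\ell^Ce^{Cp}$ possibilities.

The regions near $\gamma$ lie in a connected family of $Cp$ cubes of side $R_n\le e^{Ci}$. So $p$ of them can be chosen in at most $e^{Cip}$ ways. By Lemma \ref{bad} the probability in question is at most $\ell^Ce^{-ci^2p}$, if $n_0$ is large.

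Either $p\ge\sqrt\ell$ or $i\ge c\log\ell$, so $i^2p\ge\frac12i^2+c(\log\ell)^2$. Now sum over $i\le i_{\bar n}$. Except with probability $Ce^{-c(\log\ell)^2}$, every $\gamma$ has at most $\ell b^{-20i}$ bad regions within distance $3S$, for every such $i$. By Cauchy--Schwarz, the $\ell^1$ mass of $\gamma$ within distance $3S$ of these regions is then at most
\begin{equation}\label{badmass}
(\ell\cdot CS^3\ell b^{-20i})^{1/2}\le C\ell b^{-2i}.
\end{equation}

\emph{The terms of (\ref{telescope}).} Those with $n<n_0$ add up to at most $C_\eta\ell$ by (\ref{trivial}). For $n\ge n_0$, condition (d), (\ref{trivial}) and (\ref{badmass}) give $|\ip{\varphi_{i_n}*\Sigma_n}\gamma|\le C\ell b^{-K_n}$.

Put $\gamma'=\chi_{R_{n-2}}*\gamma$, and note that $R_{n-2}\le b^{i/10}$. By (a), (\ref{trivial}) and (\ref{badmass}), $|\ip{\xi_i}{\gamma-\gamma'}|\le C\ell b^{-i/2}$. The flow $\gamma'$ is a nonnegative combination of closed paths without cancellation, so their total length is $\Lambda_{R_{n-2}}$. Lemma \ref{excess} and (\ref{badmass}) give
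\[
\sum_{i_{n-1}<i\le i_n}|\ip{\xi_i}{\gamma'}|\le C\eta K_n\Lambda_{R_{n-2}}+C\ell b^{-i_{n-1}} .
\]

\emph{The remainder.} The current $j^{(\bar n+1)}$ has no nonzero labels. By Proposition \ref{LD}, $\E|\varphi_i*\hat j^{(\bar n+1)}|^2\le Cb^{-2i}$ at every edge. The same bound holds for $\varphi_i*dh=\Pi(\varphi_i*\hat j^{(\bar n+1)})$, because $\Pi$ is a contraction and the law of $dh$ is translation invariant. Since $\Gamma_\ell$ is finite, the probability that the last term of (\ref{telescope}) exceeds $1$ for some $\gamma$ tends to zero when first $L\to\infty$ and then $\bar n\to\infty$.

\emph{Conclusion.} Lemma \ref{dual} gives $\mathcal E(\gamma)\ge-\ip{\E j}{q_\gamma}-\ip{g^{(1)}}{q_\gamma}$. Since $K_n=10^6K_{n-2}$, outside the exceptional events we have
\[
\mathcal E(\gamma)\ge\big(\tfrac14-C\eta\big)\sum_{n\ge1}K_n\Lambda_{R_n}-C_\eta\ell
\]
for all $\gamma\in\Gamma_\ell$. Fix $\eta$ with $C\eta\le\frac18$.

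Finally, $\chi_{2r}$ is the convolution of $\chi_r$ with a probability measure, so $\Lambda_{2^k}$ decreases with $k$. As $\log R_{n+1}\le CK_n$, it follows that $\sum_k\Lambda_{2^k}\le C\ell+C\sum_{n\ge1}K_n\Lambda_{R_n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\|dh\|\le\|j\|$, symmetry gives $\E(dh)_e^2\le\frac14$. Tightness follows from
\[
\ip{dh-j}{q_\gamma}\le\mathcal E(\gamma)\le\ip{dh}{q_\gamma}+\tfrac12\|q_\gamma\|^2 .
\]
The event in Theorem \ref{main} is open and involves finitely many loops, so the bound passes to any limit. It is summable in $\ell$, and the Borel--Cantelli lemma gives (\ref{stable}). The finite set of exceptional loops can be chosen independently of $E_c$. Each of them has positive total energy once $E_c$ is large enough.
\end{proof}

\section{Conclusions}

The proof separates the two quantities which compete in Fisher's argument. Each scale adds a fixed amount of line tension (Lemma \ref{moment}). Each scale also supplies a random vector potential of order one (Lemma \ref{sup}). Along nearly straight lines this potential averages out, and the excess length needed to exploit it telescopes over the scales (Lemma \ref{excess}). This last step has no counterpart for point dislocations, in agreement with the instability found in two dimensions \cite{ZLF}.

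Harmonic elasticity, strong pinning and zero temperature enter only through Proposition \ref{tiling} and Lemma \ref{dual}. Rare small loops are expected in the ground state of (\ref{model}) for every finite $E_c$, and Proposition \ref{tiling} does not describe the strain once they have been allowed to relax. It remains open whether that ground state has only finite loops.

\begin{thebibliography}{99}
\bibitem{AW} M. Aizenman and J. Wehr, Rounding effects of quenched randomness on first-order phase transitions, \emph{Comm. Math. Phys.} 130 (1990), 489--528.
\bibitem{ACHS} O. Angel, D. A. Croydon, S. Hern\'andez-Torres and D. Shiraishi, Scaling limits of the three-dimensional uniform spanning tree and associated random walk, arXiv:2003.09055.
\bibitem{BHN} R. Bacher, P. de la Harpe and T. Nagnibeda, The lattice of integral flows and the lattice of integral cuts on a finite graph, \emph{Bull. Soc. Math. France} 125 (1997), 167--198.
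\bibitem{BBY} S. Backman, M. Baker and C. H. Yuen, Geometric bijections for regular matroids, zonotopes, and Ehrhart theory, \emph{Forum Math. Sigma} 7 (2019), e45.
\bibitem{BBS} R. Bauerschmidt, D. C. Brydges and G. Slade, \emph{Introduction to a Renormalisation Group Method}, Lecture Notes in Math. 2242, Springer, 2019.
\bibitem{CLG} D. Carpentier, P. Le Doussal and T. Giamarchi, Stability of the Bragg glass phase in a layered geometry, \emph{Europhys. Lett.} 35 (1996), 379--384.
\bibitem{DEHP} B. Dembin, D. Elboim, D. Hadas and R. Peled, Minimal surfaces in random environment, arXiv:2401.06768.
\bibitem{DHM} J. Ding, F. Huang and J. Maia, Phase transitions in low-dimensional long-range random field Ising models, arXiv:2412.19281.
\bibitem{DW} J. Ding and M. Wirth, Correlation length of the two-dimensional random field Ising model via greedy lattice animal, arXiv:2011.08768.
\bibitem{Fisher} D. S. Fisher, Stability of elastic glass phases in random field XY magnets and vortex lattices in type-II superconductors, \emph{Phys. Rev. Lett.} 78 (1997), 1964--1967.
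\bibitem{GLD} T. Giamarchi and P. Le Doussal, Elastic theory of flux lattices in the presence of weak disorder, \emph{Phys. Rev. B} 52 (1995), 1242--1270.
\bibitem{GH} M. J. P. Gingras and D. A. Huse, Topological defects in the random-field XY model and the pinned vortex lattice to vortex glass transition in type-II superconductors, \emph{Phys. Rev. B} 53 (1996), 15193.
\bibitem{JQQ} D.-Q. Jiang, M. Qian and M.-P. Qian, \emph{Mathematical Theory of Nonequilibrium Steady States}, Lecture Notes in Math. 1833, Springer, 2004.
\bibitem{dJS} R. de Jong and F. Shokrieh, Tropical moments of tropical Jacobians, \emph{Canad. J. Math.} 75 (2023), 1045--1075.
\bibitem{KNH} J. Kierfeld, T. Nattermann and T. Hwa, Topological order in the vortex-glass phase of high-temperature superconductors, \emph{Phys. Rev. B} 55 (1997), 626.
\bibitem{Kozma} G. Kozma, The scaling limit of loop-erased random walk in three dimensions, \emph{Acta Math.} 199 (2007), 29--152.
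\bibitem{LS} T. Leighton and P. Shor, Tight bounds for minimax grid matching with applications to the average case analysis of algorithms, \emph{Combinatorica} 9 (1989), 161--187.
\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.
\bibitem{Nat} T. Nattermann, Scaling approach to pinning: charge density waves and giant flux creep in superconductors, \emph{Phys. Rev. Lett.} 64 (1990), 2454--2457.
\bibitem{SS} A. Sapozhnikov and D. Shiraishi, On Brownian motion, simple paths, and loops, \emph{Probab. Theory Related Fields} 172 (2018), 615--662; arXiv:1512.04864.
\bibitem{Schramm} O. Schramm, Scaling limits of loop-erased random walks and uniform spanning trees, \emph{Israel J. Math.} 118 (2000), 221--288.
\bibitem{Shep} G. C. Shephard, Combinatorial properties of associated zonotopes, \emph{Canad. J. Math.} 26 (1974), 302--321.
\bibitem{ZLF} C. Zeng, P. L. Leath and D. S. Fisher, Absence of two-dimensional Bragg glasses, \emph{Phys. Rev. Lett.} 82 (1999), 1935--1938.
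\end{thebibliography}

\end{document}
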